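\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Ws}{\mathcal W}
\newcommand{\law}{\mathcal L}
\newcommand{\Ph}{\mathsf P}
\newcommand{\be}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\se}{\mathsf e}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}

\title{A sharp monotonicity condition for mean field games with endogenous common noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

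\begin{abstract}
We study master equations in which the drift and the volatility of a common noise variable depend on the distribution of players. In the flat regime, we find the necessary and sufficient condition on the costs and the noise for a global Lipschitz solution to exist for every convex Hamiltonian. When it fails, we determine the infimum of the blow-up times. The condition is strictly weaker than the joint monotonicity of Bertucci and Meynard. Its analogue in the $L^2$ regime extends their existence theorem there as well.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{General introduction}
This paper deals with mean field games (MFG) in which all players are exposed to a random factor, such as a price, whose dynamics depend on the state of the population. We ask for which costs and which dynamics the master equation has a solution on arbitrary time intervals.

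Without such feedback, the usual answer is monotonicity, either in the flat sense of Lasry and Lions \cite{LL,CDLL,CD} or in the $L^2$ (displacement) sense \cite{GMMZ,BMM,M1}. Bertucci and Meynard observed that the feedback can produce singularities \cite{BM0}. In \cite[Theorems 3.12 and 4.30]{BM}, they obtained global Lipschitz solutions, in the sense of \cite{BLL}, for a constant volatility and under a joint monotonicity of the costs and the drift of the noise. They treated autonomous noise by separate theorems. The later works \cite{DM,M2} concern games with a major player and require a large volatility, together with joint monotonicity in \cite{M2}.

Necessity is a different matter. Non-monotone games may have several equilibria \cite{BF}, but some are well posed for particular Hamiltonians \cite{GM,MZ}, and a common noise may restore uniqueness \cite{FT}. A converse to an existence theorem has to overcome this regularizing effect.

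\subsection{Setting and main results}
Each player minimizes a cost made of a convex cost of control, a running cost $f(x,\theta,m)$ and a terminal cost $U_0(x,\theta,m)$. Here $m$ is the distribution of players and
\begin{equation}\label{noise}
d\theta_s=-b(\theta_s,m_s)ds+\Sigma(\theta_s,m_s)dB^0_s .
\end{equation}
The Hamiltonian may depend on the time $t$ left until the horizon, and on an autonomous noise $\eta$. If $\mathcal G$ is the generator of $(\theta,\eta)$, the master equation on the torus $\T^d$ is
\begin{equation}\label{ME}
\left\{\begin{aligned}
&\partial_tU+H(t,x,\eta,\nabla_xU)-\sigma_x\Delta_xU-\mathcal GU
+\int\big(D_pH\cdot D_mU-\sigma_x\operatorname{div}_yD_mU\big)dm=f(x,\theta,m),\\
&U|_{t=0}=U_0 .
\end{aligned}\right.
\end{equation}
For an adapted flow of measures $\mu$, let $\theta^\mu$ solve \eqref{noise} with $m=\mu$ and initial value $\theta$. Set
\begin{multline}\label{M}
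M_T(\theta;\mu,\nu)=\E\Big[\int_0^T\langle f(\cdot,\theta^\mu_s,\mu_s)-f(\cdot,\theta^\nu_s,\nu_s),\mu_s-\nu_s\rangle ds\\
+\langle U_0(\cdot,\theta^\mu_T,\mu_T)-U_0(\cdot,\theta^\nu_T,\nu_T),\mu_T-\nu_T\rangle\Big],
\end{multline}
and let $T_*\in[0,+\infty]$ be the infimum of the $T>0$ for which $M_T$ takes a negative value. Let $T_c(H)$ be the lifespan of the Lipschitz solution. Our main result, Theorem \ref{sharp}, is the identity
\[
\inf_HT_c(H)=T_* .
\]
It holds in every dimension $d\ge1$ and for all Lipschitz $b$ and $\Sigma$. In particular, \emph{equation \eqref{ME} is globally well posed for every convex Hamiltonian if and only if $M_T\ge0$ for all $T$}.

The existence part contains both \cite[Theorem 3.12]{BM} and the autonomous result \cite[Theorem 3.7]{BM}. It needs neither a constant volatility nor strict convexity, and it covers models which are not jointly monotone (Example \ref{price}). The converse uses the freedom allowed in \eqref{ME}: the Hamiltonian we build depends on $t$ and $\eta$ and is not strictly convex. We do not claim it for smaller classes of Hamiltonians.

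In the $L^2$ regime we give sufficient conditions only. Theorem \ref{L2} contains \cite[Theorem 4.30]{BM}. For games whose noise depends on the law of states and controls, it removes the coercive terms from the assumptions of that theorem. Example \ref{rot} shows that this cannot be done for a general dependence on $\nabla_xU$.

Several ideas are borrowed. Monotonicity integrated in time gives uniqueness of equilibria in \cite[Section 6.2]{CDL}; see also \cite{ARY}. In control theory, $M_T\ge0$ is an incremental passivity property \cite{Z}, and the quadratic form of \cite{BM} is a storage function for it \cite{W}. The existence proofs follow the scheme of \cite{CDLL,BM}.

\subsection{Organization of the paper}
Section \ref{S2} introduces Lipschitz solutions and our monotonicity conditions. Section \ref{S3} proves existence in the flat regime, and Section \ref{S4} proves the converse. Section \ref{S5} treats the $L^2$ regime, and Section \ref{S6} additive common noise.

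\subsection{Notation}
\begin{itemize}
\item[-] We work on $\Omega^0\times\Omega^1$. The first factor carries a sequence $B^0$ of independent Brownian motions, with augmented filtration $(\mathcal F^0_s)$. Each volatility matrix acts on finitely many of them. The second factor carries a $d$-dimensional Brownian motion $B$ and an atomless initial $\sigma$-field. The full filtration is $(\mathcal F_s)$.
\item[-] $\E_s$ is the conditional expectation given $\mathcal F^0_s$, and $\law(X)$ is the law of $X$ given $B^0$.
\item[-] $\Ws_q$ is the Wasserstein distance. For a signed measure of mass zero, $\|\cdot\|_{KR}$ is the norm dual to the Lipschitz seminorm and $\|\cdot\|_{TV}$ is the total variation.
\item[-] When two objects $Z,\tilde Z$ are compared, $\delta Z=Z-\tilde Z$.
\item[-] $\Ph_s=e^{s\sigma_x\Delta}$ is the heat semigroup on $\T^d$, and $\Phi$ is the standard Gaussian distribution function. The first coordinate of $x$ is $x^1=x\cdot e_1$.
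\end{itemize}

\subsection{Preliminaries}
For $\sigma_x>0$ we use the bound $\|\nabla^k\Ph_s\varphi\|_\infty\le Cs^{-k/2}\|\varphi\|_\infty$. We also use the singular Gr\"onwall lemma: a bounded $\varphi\geq0$ with $\varphi(s)\le a+C\int_s^T(t-s)^{-1/2}\varphi(t)dt$ satisfies $\varphi\le C'a$.

\begin{lemma}\label{duhamel}
Let $\sigma_x>0$. Let $a,\varphi$ be bounded $\mathcal F^0$-progressive fields on $[0,T]\times\T^d$ and $g$ a bounded $\mathcal F^0_T$-measurable field, with $a,g$ uniformly Lipschitz in $x$. Let $X^{s,x}$ solve $dX_t=a_t(X_t)dt+\sqrt{2\sigma_x}dB_t$ with $X_s=x$. Then $v_s(x)=\E_s[g(X_T^{s,x})+\int_s^T\varphi_t(X^{s,x}_t)dt]$ is the only bounded field, uniformly Lipschitz in $x$, such that
\[
v_s=\E_s\Big[\Ph_{T-s}g+\int_s^T\Ph_{t-s}(\varphi_t+a_t\cdot\nabla v_t)dt\Big].
\]
\end{lemma}
\begin{proof}
For deterministic data, these are the Feynman--Kac and Duhamel formulas. Apply them for each $\omega^0$ and take conditional expectations, using that $a$ is adapted. Uniqueness follows from the singular Gr\"onwall lemma applied to the gradient.
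\end{proof}

\section{Lipschitz solutions and dynamic monotonicity}\label{S2}

\subsection{Lipschitz solutions}
As in \cite{BLL,BM}, we work with $W=\nabla_xU$ and define solutions through characteristics. Let $q\in\{1,2\}$ and $\sigma_x\ge0$. We are given coefficients $F,G$ of $(t,x,\theta,m,p)$, an initial condition $W_0(x,\theta,m)$, and coefficients $b,\Sigma$ of $t$, $\theta$ and the joint law of $(x,p)$.

\begin{hyp}\label{lip}
The coefficients are measurable in $t$. Uniformly in $t$, they are bounded at one point and Lipschitz in the other variables, with the distance $\Ws_q$ for measures.
\end{hyp}

Given $W$ and a horizon $T$, the characteristics issued from $(\theta,m)$ are
\begin{equation}\label{char}
\left\{\begin{aligned}
dX_s&=-F(T-s,X_s,\theta_s,m_s,Y_s)ds+\sqrt{2\sigma_x}dB_s,&&X_0\sim m,\\
d\theta_s&=-b(T-s,\theta_s,\law(X_s,Y_s))ds+\Sigma(T-s,\theta_s,\law(X_s,Y_s))dB^0_s,&&\theta_0=\theta,\\
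Y_s&=W(T-s,X_s,\theta_s,m_s),\qquad m_s=\law(X_s).
\end{aligned}\right.
\end{equation}
A \emph{tagged player} $(X^x,Y^x)$ solves the equations for $(X,Y)$ from the point $x$, in the same environment $(\theta_s,m_s)$.

\begin{definition}
A measurable $W$ is a Lipschitz solution on $[0,T_c)$ if it is Lipschitz in $(x,\theta,m)$ and bounded at one point, uniformly on compact time intervals, and if for all $T<T_c$
\begin{equation}\label{rep}
W(T,x,\theta,m)=\E\Big[W_0(X^x_T,\theta_T,m_T)+\int_0^TG(T-s,X^x_s,\theta_s,m_s,Y^x_s)ds\Big].
\end{equation}
\end{definition}

\begin{prop}\label{local}
Under Hypothesis \ref{lip} there is a unique maximal Lipschitz solution, and its lifespan $T_c$ is positive. If $T_c<\infty$, its Lipschitz constant is unbounded on $[0,T_c)$. Along \eqref{char}, and for tagged players started at any time,
\begin{equation}\label{dpp}
Y_s=\E\Big[W_0(X_T,\theta_T,m_T)+\int_s^TG\,dt\,\Big|\,\mathcal F_s\Big].
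\end{equation}
\end{prop}
\begin{proof}
For constant $\Sigma$ this is \cite[Theorem 2.3 and Lemma 2.5]{BM}, and the same fixed point applies here. Let $\|V\|_*$ be the supremum of $|V|/(1+|x|+|\theta|+\Ws_q(m,\delta_0))$. Suppose that $\|V\|_*$ and the Lipschitz constant of $V$ are at most $K$. With $V$ in place of $W$, \eqref{char} is a conditional McKean--Vlasov equation with Lipschitz coefficients. Let $\mathcal TV$ be the right side of \eqref{rep}.

For two optimally coupled initial data, put $\Delta_s=|\delta X^x_s|+|\delta\theta_s|+\|\delta X_s\|_{L^q(\Omega^1)}$. For $T\le1$, It\^o's isometry gives
\[
\sup_s\|\Delta_s\|_{L^2}\le\Delta_0+C_K\sqrt T\sup_s\|\Delta_s\|_{L^2},
\]
and the moments are bounded in the same way. So $\mathcal T$ preserves the two bounds if $K$ is large in terms of $W_0$ and $T$ is small. The same computation for two functions gives $\|\mathcal TV-\mathcal T\tilde V\|_*\le C_K\sqrt T\|V-\tilde V\|_*$. This proves local existence and uniqueness.

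The flow property gives \eqref{dpp} and allows solutions to be concatenated. Finally, if the Lipschitz constant stays bounded up to $T_c<\infty$, then \eqref{rep} gives $\|W(t)\|_*^2\le C(1+\int_0^t\|W(s)\|_*^2ds)$. Hence $\|W\|_*$ stays bounded too, and the solution extends.
\end{proof}

\subsection{Dynamic monotonicity}\quad

\noindent\textit{a) The flat regime.} Here $x\in\T^d$ and $q=1$.

\begin{hyp}\label{data}
We have $\sigma_x>0$. The maps $b(\theta,m)$ and $\Sigma(\theta,m)$ are Lipschitz. The gradients $\nabla_xf$ and $\nabla_xU_0$ are bounded and Lipschitz in $(x,\theta,m)$.
\end{hyp}

Adding a function of $(\theta,m)$ to a cost changes neither $W$ nor $M_T$. We therefore normalize $f$ and $U_0$ to have mean zero in $x$, which makes them bounded and Lipschitz. A \emph{flow} is an $\mathcal F^0$-progressive process with values in $\mathcal P(\T^d)$. Set
\[
J(\theta,\mu;\nu)=\E\Big[\int_0^T\langle f(\cdot,\theta^\mu_s,\mu_s),\nu_s\rangle ds+\langle U_0(\cdot,\theta^\mu_T,\mu_T),\nu_T\rangle\Big],
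\]
so that $M_T(\theta;\mu,\nu)=J(\theta,\mu;\mu-\nu)-J(\theta,\nu;\mu-\nu)$. The functional $J$ is linear in its last argument. It is Lipschitz in its three arguments when flows are given the distance
\[
\mathbf d(\mu,\nu)^2=\E\Big[\int_0^T\Ws_1(\mu_s,\nu_s)^2ds+\Ws_1(\mu_T,\nu_T)^2\Big].
\]
We call the data \emph{dynamically monotone} if $T_*=+\infty$. Note that the two noises in \eqref{M} start from the same point.

\medskip
\noindent\textit{b) The $L^2$ regime.} Here $x\in\R^d$ and $q=2$. A \emph{test pair} is a progressive process $(X,Y)$ with $\sup_{s\le T}\E[|X_s|^2+|Y_s|^2]<\infty$. It determines $m_s=\law(X_s)$ and, given an initial value, a noise $\theta_s$ through the second line of \eqref{char}. For two test pairs and the same initial value, set
\[
\mathcal M_T=\E\Big[\delta W_0\cdot\delta X_T+\int_0^T(\delta F\cdot\delta Y_s+\delta G\cdot\delta X_s)ds\Big].
\]
The data are \emph{dynamically $L^2$-monotone} if $\mathcal M_T$ is always nonnegative.

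\section{Wellposedness in the flat regime}\label{S3}

Hypothesis \ref{data} is in force in this section and in the next one.

\begin{definition}\label{adm}
An admissible Hamiltonian consists of the following two objects.
\begin{itemize}
\item[-] A finite dimensional noise $d\eta_s=-b'(T-s,\eta_s)ds+\Sigma'(T-s,\eta_s)dB^0_s$, with coefficients as in Hypothesis \ref{lip}.
\item[-] A function $H(t,x,\eta,p)$, measurable in $t$ and convex in $p$, with $|D_xH|\le C(1+|p|)$. For every $R$, the functions $H,D_xH,D_pH$ are bounded and Lipschitz in $(x,\eta,p)$ on $\{|p|\le R\}$, uniformly in $t$.
\end{itemize}
\end{definition}

A Lipschitz solution of \eqref{ME} is a Lipschitz solution $W$, bounded on compact time intervals, for the noise $(\theta,\eta)$ and
\[
F=D_pH,\qquad G=\nabla_xf-D_xH,\qquad W_0=\nabla_xU_0 .
\]
If $p$ is truncated at level $R$ in $F$ and $G$, then \eqref{dpp} and Gr\"onwall's lemma bound $|W|$ on bounded time intervals, independently of $R$. So Proposition \ref{local} applies and defines $T_c(H)$.

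\subsection{Long time existence}
In this subsection, constants depend only on the data and on an upper bound for $T$. Along a characteristic with horizon $T<T_c(H)$, write
\[
w_s=W(T-s,\cdot,\theta_s,\eta_s,m_s),\quad H_s=H(T-s,\cdot,\eta_s,w_s),\quad f_s=f(\cdot,\theta_s,m_s),\quad g=U_0(\cdot,\theta_T,m_T),
\]
and
\begin{equation}\label{mild}
u_s=\E_s\Big[\Ph_{T-s}g+\int_s^T\Ph_{t-s}(f_t-H_t)dt\Big].
\end{equation}
The value function at time $T$ is $U=u_0$. The next lemma is a version of \cite[Lemmas 2.6 and 3.3]{BM}.

\begin{lemma}\label{value}
We have $|w|+|\nabla w|\le C$ and $\nabla u=w$. For any drift $a$ as in Lemma \ref{duhamel},
\begin{equation}\label{verif}
u_0(x)=\E\Big[g(X_T^{0,x})+\int_0^T(f_s-H_s-a_s\cdot w_s)(X^{0,x}_s)ds\Big].
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{dpp} and Lemma \ref{duhamel},
\[
w_s=\E_s\Big[\Ph_{T-s}\nabla g+\int_s^T\Ph_{t-s}\big(\nabla f_t-D_xH-(D_pH\cdot\nabla)w_t\big)dt\Big].
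\]
The singular Gr\"onwall lemma then bounds $\nabla w$. Let $v=\nabla u-w$. Subtract the last formula from the gradient of \eqref{mild}. Since $\partial_iw^j-\partial_jw^i=\partial_jv^i-\partial_iv^j$, we get
\[
v^i_s=\E_s\int_s^T\Ph_{t-s}\sum_jD_{p_j}H\,(\partial_iv^j_t-\partial_jv_t^i)\,dt .
\]
The same lemma gives $\nabla v=0$, hence $v=0$. Now \eqref{verif} is Lemma \ref{duhamel} with $\varphi=f-H-a\cdot w$.
\end{proof}

\begin{thm}\label{exist}
For every admissible Hamiltonian, $T_c(H)\ge T_*$.
\end{thm}
\begin{proof}
Let $T<\min(T_c,T_*)$ and consider two characteristics. Set
\[
\Delta_s=|\delta\theta_s|+|\delta\eta_s|+\Ws_1(m_s,\tilde m_s),\quad \se=\Delta_0,\quad \sx=\sup_s\|\Delta_s\|_{L^2},\quad \sy=\sup_s\big\|\|\delta w_s\|_\infty\big\|_{L^2}.
\]
By Proposition \ref{local} and Lemma \ref{value}, it is enough to show that $\sy\le C\se$. Since $\eta$ is autonomous, $\|\delta\eta_s\|_{L^2}\le C\se$. The gradient of \eqref{mild} and the singular Gr\"onwall lemma give $\sy\le C\sx$.

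\smallskip\noindent\textit{Step 1: duality.}
Let $a=-D_pH(\eta,w)$ and $\tilde a=-D_pH(\tilde\eta,\tilde w)$, where we omit $(t,x)$. Apply \eqref{verif} to $u$ and $\tilde u$ with the drift $a$, and integrate against $m_0$. Do the same with $\tilde a$ and $\tilde m_0$. This gives
\[
\langle\delta u_0,\delta m_0\rangle=J(\theta_0,m;\delta m)-J(\tilde\theta_0,\tilde m;\delta m)
+\E\int_0^T\big(\langle-\delta H-a\cdot\delta w,m_s\rangle+\langle\delta H+\tilde a\cdot\delta w,\tilde m_s\rangle\big)ds .
\]
The left side is at most $\se\sy$. The two solutions of \eqref{noise} driven by $\tilde m$ and started from $\theta_0$ and $\tilde\theta_0$ differ by at most $C\se$ in $L^2$. Hence
\[
J(\theta_0,m;\delta m)-J(\tilde\theta_0,\tilde m;\delta m)\ge M_T(\theta_0;m,\tilde m)-C\se\sx\ge-C\se\sx .
\]
The function $H(\eta,\tilde w)-H(\tilde\eta,\tilde w)$ is $C|\delta\eta|$-Lipschitz in $x$. So replacing $\tilde\eta$ by $\eta$ in the time integral costs at most $C\se(\sx+\sy)$. After this replacement the integrand is $\langle \mathcal B(\tilde w,w),m_s\rangle+\langle \mathcal B(w,\tilde w),\tilde m_s\rangle$, where
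\[
\mathcal B(p',p)=H(\eta,p')-H(\eta,p)-D_pH(\eta,p)\cdot(p'-p)\ge0 .
\]
For bounded $p,p'$ we have $\mathcal B(p',p)\ge c|D_pH(\eta,p')-D_pH(\eta,p)|^2$. Indeed, a small gradient step from $p'$ lowers the nonnegative function $\mathcal B(\cdot,p)$ by this amount. We conclude that
\[
\E\int_0^T\langle|a_s-\tilde a_s|^2,m_s\rangle ds\le C\se(\se+\sx+\sy).
\]

\noindent\textit{Step 2: stability.}
The drift $\tilde a$ is $C$-Lipschitz in $x$, so a synchronous coupling gives
\[
\Ws_1(m_s,\tilde m_s)\le C\Big(\se+\int_0^s\langle|a_t-\tilde a_t|,m_t\rangle dt\Big).
\]
With the stability of \eqref{noise} and Step 1, this yields $\sx^2\le C\se(\se+\sx+\sy)$. Since $\sy\le C\sx$, we get $\sx+\sy\le C\se$.
\end{proof}

\subsection{Comparison with joint monotonicity}
In \cite[Theorem 3.12]{BM}, $\Sigma$ is constant and there is a symmetric matrix $A$ such that, for all $(\theta,m)$ and $(\tilde\theta,\tilde m)$,
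\begin{equation}\label{joint}
\tfrac12\delta\theta\cdot A\delta\theta+\langle\delta U_0,\delta m\rangle\ge0,\qquad\langle\delta f,\delta m\rangle+\delta b\cdot A\delta\theta\ge0 .
\end{equation}
For constant $\Sigma$, two noises with the same initial value satisfy
\begin{equation}\label{storage}
\tfrac12\delta\theta_T\cdot A\delta\theta_T+\int_0^T\delta b\cdot A\delta\theta_s\,ds=0 .
\end{equation}
Adding this identity to \eqref{M} shows that \eqref{joint} implies $T_*=+\infty$.

In \cite[Theorem 3.7]{BM}, $\theta$ is autonomous and $f,U_0$ are flat monotone. Then $\theta^\mu=\theta^\nu$, and again $T_*=+\infty$. The Hamiltonian may depend on $\theta$ there; take for $\eta$ a copy of $\theta$ and restrict to $\eta=\theta$. In both cases the regularity assumptions of \cite{BM} imply ours, once the value of the Hamiltonian at $p=0$ is moved into $f$.

\begin{example}\label{price}
Let $\psi$ be smooth and non-constant on $\T^d$, and let $\theta\in\R$. Take
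\[
U_0=0,\qquad f=\psi(x)g(\theta),\qquad g'(\theta)=(1+\theta^2)^{-3/4},\qquad b=\lambda\theta-\langle\psi,m\rangle,\qquad\Sigma=\sqrt{2\sigma_\theta}.
\]
This is a variant of \cite[Example 3.10]{BM} with a saturating price $g(\theta)$. The second inequality in \eqref{joint} reads $(\delta g-A\delta\theta)\langle\psi,\delta m\rangle+\lambda A\,\delta\theta^2\ge0$. Letting $\delta\theta\to0$ forces $g'\equiv A$, so it fails for every $A$.

Nevertheless $T_*=+\infty$ if $\lambda\ge2\sigma_\theta+2\|\psi\|_\infty$. Indeed $|g''|\le g'$, $-\theta g''\le\frac32g'$ and $g'''\le g'$, so that $\mathcal Gg'\le2\lambda g'$. Let $\vartheta^\rho$ be the noise driven by $\rho\mu+(1-\rho)\nu$. It is affine in $\rho$, and $\zeta=\vartheta^1-\vartheta^0$ solves $\zeta'+\lambda\zeta=\langle\psi,\mu-\nu\rangle$. By It\^o's formula,
\[
M_T=\int_0^1\E\int_0^Tg'(\vartheta^\rho)\zeta(\zeta'+\lambda\zeta)\,ds\,d\rho
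=\int_0^1\E\Big[\tfrac12g'(\vartheta^\rho_T)\zeta_T^2+\int_0^T(\lambda g'-\tfrac12\mathcal Gg')(\vartheta^\rho)\zeta^2ds\Big]d\rho\ge0 .
\]
\end{example}

\section{Blow-up in the absence of dynamic monotonicity}\label{S4}

Fix $T$ and $\theta_*$ such that $M_T(\theta_*;\cdot,\cdot)$ takes a negative value, and fix $T'>T$. Until Theorem \ref{sharp} we assume, for a contradiction, that
\begin{equation}\label{absurd}
T_c(H)\ge T'\quad\text{for every admissible }H.
\end{equation}
We first find $N$ groups of players whose joint move makes each group's move more attractive. We then show that this is impossible for $N=1$, and we remove the groups one at a time.

\subsection{Steering the players}
A bounded Lipschitz function $V(x,\theta,m)$ is \emph{reachable} if $\nabla_xV=W(t,x,\theta,0,m)$ for some admissible $H$ and some $t<T'$. For instance $U_0$ is reachable.

A \emph{phase} is an admissible Hamiltonian $H'$ used during a time $h$. If $t+h<T'$, the value of the game with Hamiltonian $H'$, horizon $h$ and terminal cost $V$ is again reachable. To see this, use $H$ on $[0,t]$ and $H'(\cdot-t)$ afterwards, and freeze each autonomous noise while its Hamiltonian is not in use. We say that the phase is put \emph{in front of} $V$, and we describe it in the forward time $s\in[0,h]$. One phase below has duration $T$. The others are finitely many and arbitrarily short, so the total duration stays below $T'$.

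In a \emph{drift phase}, $H'=-a\cdot p$. The players then follow the drift $a$, and by \eqref{verif} the value is $\E[V(X_h,\theta_h,m_h)+\int_0^hf(X_s,\theta_s,m_s)ds]$.

A \emph{configuration} is a tuple $(y_1,\dots,y_K)$ of points of $\T^d$ with lifts satisfying $y^1_1<\dots<y_K^1<y_1^1+1$. Linear interpolation of the lifts joins any two configurations of the same size through configurations. \emph{Slabs} are sets $S_l=\{c_{l-1}<x^1<c_l\}$ with $c_0<\dots<c_K=c_0+1$. A process is \emph{simple} if it is constant on the sets $[t_j,t_{j+1})\times A$, $A\in\mathcal A_j$. Here $(t_j)$ is a finite grid whose last interval is closed, and the $\mathcal A_j\subset\mathcal F^0_{t_j}$ are increasing finite partitions.

\begin{lemma}\label{steer}
Let $S_1,\dots,S_K$ be slabs, and let $y(s)$, $s\in[0,h]$, be a simple process of configurations of size $K$. There is a sequence of drift phases such that, for each $l$ and almost every $x\in S_l$,
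\[
\E\Big[\int_0^h|X^x_s-y_l(s)|^2ds+|X^x_h-y_l(h)|^2\Big]\to0 .
\]
If $y$ is deterministic, so are the drifts.
\end{lemma}
\begin{proof}
Let $\eps>0$ be small. Choose closed boxes $Q_l\subset S_l$ which exhaust $S_l$, up to a null set, as $\eps\to0$. Choose a continuous, piecewise linear path of configurations $\gamma(s)$ as follows. On $[0,\eps]$, $\gamma_l$ is the centre of $Q_l$. On $[t_j,t_{j+1}]$, the path is determined by the atom of $\mathcal A_j$. Outside the intervals $[t_j,t_j+2\eps]$, it equals $y(s)$.

Take a drift, smooth in $x$, equal to $-\Lambda(x-\gamma_l(s))$ near $Q_l$ for $s\le\eps$, and on small disjoint balls around the $\gamma_l(s)$ for $s>\eps$. In these regions $Z=X-\gamma_l$ solves $dZ=-\Lambda Zds+d(\sqrt{2\sigma_x}B-\gamma_l)$. For every continuous path $\beta$, we have $\sup_s|\int_0^se^{-\Lambda(s-t)}d\beta_t|\to0$ as $\Lambda\to\infty$. So for large $\Lambda$, with probability at least $1-\eps$, a player starting in $Q_l$ stays in these regions and is within $\eps$ of $\gamma_l$ after time $\eps$.

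On $[t_j,t_{j+1})$ the drift has the form $\sum_{A\in\mathcal A_j}\mathbf 1_Aa_A(s,x)$. Replace each $\mathbf 1_A$ by a bounded Lipschitz function of finitely many variables $B^{0,i}_t$, $t\le t_j$, which agrees with it outside an event of arbitrarily small probability. The stopped processes $B^{0,i}_{s\wedge t}$ form an autonomous noise, so the phase is now admissible. Let $\eps\to0$.
\end{proof}

\subsection{Reversals}
Let $V$ be reachable and let $y$ be a configuration. For a probability vector $\lambda\in\R^K$, set $v_l(\lambda)=V(y_l,\theta_*,\sum_k\lambda_k\delta_{y_k})$. Let $(\be_l)$ be the basis of $\R^K$.

\begin{definition}
An $N$-fold reversal consists of $V,y,\lambda$, of $N$ disjoint pairs $\{l_i,l_i+1\}$ and of a mass $0<\alpha\le\min_i\lambda_{l_i}$ such that
\[
g_i(\lambda')<g_i(\lambda)\quad\text{for all }i,\qquad\text{where}\quad g_i=v_{l_i+1}-v_{l_i},\quad\lambda'=\lambda+\alpha\sum_{i=1}^N(\be_{l_i+1}-\be_{l_i}).
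\]
\end{definition}

This is the sign reversal familiar from the theory of $P$-matrices \cite{GN}.

\begin{lemma}\label{some}
There is an $N$-fold reversal for some $N$.
\end{lemma}
\begin{proof}
\textit{Step 1: reduction to finite dimension.}
Simple flows are dense for $\mathbf d$; for the terminal value, this uses the left continuity of the Brownian filtration. So $M_T(\theta_*;\cdot,\cdot)$ is negative on two simple flows with the same grid and partitions. We may assume that both give positive masses to the points of one configuration $(z_1,\dots,z_L)$ and no mass elsewhere. We may also assume that the atoms involve only finitely many components of $B^0$.

Let $O$ be the open convex set of families $u=(u_l^A)$, indexed by $l\le L$ and by the atoms of all the partitions, with $u^A_1<\dots<u_L^A<u^A_{L+1}:=u_1^A+1$. Let $m^u$ be the simple flow giving mass $u^A_{l+1}-u^A_l$ to $z_l$. It is affine in $u$, so
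\[
M_T(\theta_*;m^u,m^{u'})=(\Gamma(u)-\Gamma(u'))\cdot(u-u')
\]
for a Lipschitz map $\Gamma$ on $O$, which is not monotone. Hence the symmetric part of $D\Gamma$ has a negative eigenvalue on a set of positive measure. Choose $u$ in this set whose coordinates, together with $1$, are rationally independent. Choose $c$ with $c\cdot D\Gamma(u)c<0$.

Adding the same constant to all coordinates does not change $m^u$, so doing this to $c$ does not change $c\cdot D\Gamma(u)c$. After scaling, we may thus assume that the coordinates of $c$ lie in $(0,\frac12)$. By Kronecker's theorem, there is $N$ such that $c_N=(\operatorname{dist}(Nu^A_l,\mathbb Z))_{A,l}$ is close enough to $c$ to have $c_N\cdot D\Gamma(u)c_N<0$. For small $\eps>0$ and $u'=u-\frac\eps Nc_N$, we get $M_T(\theta_*;m^{u'},m^u)<0$.

\smallskip\noindent\textit{Step 2: an ideal assignment.}
Call \emph{labels} the points $\xi\in\R/\mathbb Z$, and let $I_l=[\frac{l-1}{2N},\frac l{2N})$ for $l\le 2N$. Let $Q_s$ be the simple process of maps sending $[u^A_l,u^A_{l+1})$ to $z_l$. Let $\pi^-$ and $\pi^+$ be the images under $Q$ of the uniform laws on the union of the odd and of the even intervals $I_l$. The density equal to $1-\eps$ on odd intervals and $1+\eps$ on even ones has primitive $\xi-\frac\eps N\operatorname{dist}(N\xi,\mathbb Z)$. Therefore
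\[
m^u=\tfrac12\pi^-+\tfrac12\pi^+,\qquad m^{u'}=\tfrac{1-\eps}2\pi^-+\tfrac{1+\eps}2\pi^+,
\]
and Step 1 reads
\begin{equation}\label{ideal}
J(\theta_*,m^{u'};\pi^+-\pi^-)<J(\theta_*,m^u;\pi^+-\pi^-).
\end{equation}
Take any configuration $(y_1,\dots,y_{2N})$, the uniform vector $\lambda$, the pairs $\{2i-1,2i\}$ and $\alpha=\eps/2N$. Let $\iota$ be a common random variable, uniform on $\{0,\dots,N-1\}$, independent of the atoms and of the Brownian motions driving $\theta$. Suppose that a player starting from $y_l$ receives a uniform label $\xi\in I_l$ and is then placed at $Q_s(\xi+\iota/N)$.

For every value of $\iota$, the weights $\lambda$ produce the flow $m^u$ and the weights $\lambda'$ produce $m^{u'}$. In both cases $\theta$ does not depend on $\iota$. Averaging over $\iota$, the cost from $y_l$ is $J(\theta_*,m;\pi^+)$ for even $l$ and $J(\theta_*,m;\pi^-)$ for odd $l$, where $m$ is the flow produced. So each of the $N$ required inequalities is \eqref{ideal}.

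\smallskip\noindent\textit{Step 3: realization by phases.}
Cut the circle of labels into cells at the points $l/2N$ and $u^A_l-i/N$. Start with a phase of zero drift and duration $h$. Choose one slab for each cell, in the same cyclic order, so that $\Ph_h\delta_{y_l}$ gives mass $2N|\mathcal C|+o(1)$ to the slab of each cell $\mathcal C\subset I_l$ as $h\to0$. It suffices to cut the torus between the points $y_l$ and to subdivide by quantiles.

Continue with the phases of Lemma \ref{steer}, of duration $T$, for the points $Q_s(\mathcal C+\iota/N)$. These points are in weak cyclic order, and an arbitrarily small displacement makes them a configuration. The variable $\iota$ is drawn from an unused component of $B^0$ during the first $h$ units of time of this phase, and any configuration is used meanwhile.

Pass to the limit in Lemma \ref{steer}, then let $h$ and the displacement tend to $0$. Since $J$ is Lipschitz, the costs converge to those of Step 2. So the strict inequalities hold for a reachable function.
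\end{proof}

\subsection{Isolating one pair}\label{gate}
Consider an $N$-fold reversal, and put $k=l_N$ and $g=g_N$. Choose slabs $S_1,\dots,S_K$ such that $S_k$ and $S_{k+1}$ lie to the left and to the right of $\{x^1=0\}$. Choose points $x_l\in S_l$.

By Lemma \ref{steer}, there are deterministic drift phases of durations $h_j\to0$ whose transition kernels satisfy $\delta_x\Pi_j\to\delta_{y_l}$ for almost every $x\in S_l$. Let $V_j$ be the value of the $j$-th phase in front of $V$. For a signed measure $\rho$ of mass zero, set $|\rho|_j=\|\rho\Pi_j\|_{KR}+\sqrt{h_j}\|\rho\|_{TV}$. The $V_j$ are uniformly bounded, and uniformly in $j$
\begin{equation}\label{Vj}
|V_j(x,\theta,m)-V_j(x,\tilde\theta,\tilde m)|\le C(|\delta\theta|+|\delta m|_j)\le C'(|\delta\theta|+\|\delta m\|_{TV}).
\end{equation}
For absolutely continuous $\rho$ and $m$, and almost every $x\in S_l$,
\begin{equation}\label{Vlim}
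\limsup_j|\rho|_j\le C\sum_l|\rho(S_l)|,\qquad V_j(x,\theta_*,m)\to v_l\big(m(S_1),\dots,m(S_K)\big).
\end{equation}
By \eqref{Vj}, these limits are uniform on compact subsets of $L^1$.

For $h>0$, put $\ell=\sqrt{2\sigma_xh}$ and
\[
\Psi(x,\theta,m)=\ell\,\partial_1\Ph_h[V_j(\cdot,\theta,m)](x).
\]
The functions $\Psi,\ell\nabla\Psi,\ell^2\nabla^2\Psi$ are bounded and satisfy \eqref{Vj}, uniformly in $h$ and $j$.

A \emph{background} is a measure $m^\beta=\sum_l\beta_l\delta_{x_l}$ of mass $1-\alpha$. It defines the Lipschitz function
\[
\gamma(\rho)=g\big(\beta+\alpha(1-\rho)\be_k+\alpha\rho\be_{k+1}\big),\qquad\rho\in[0,1].
\]
Fix $R>0$. Let $x$ lie in the strip $\{|x^1|\le R\ell\}$, let $\pi$ be a probability on this strip, and set $\rho_\pi=\int\Phi(y^1/\ell)\pi(dy)$. The limit in \eqref{Vlim} is a step function of $x^1$, whose jump at $0$ is a value of $g$. Hence, at $\theta=\theta_*$ and $m=\Ph_h(m^\beta+\alpha\pi)$,
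\begin{equation}\label{Psi}
\Psi=\Phi'(x^1/\ell)\gamma(\rho_\pi)+o(1),\qquad\ell\partial_1\Psi=\Phi''(x^1/\ell)\gamma(\rho_\pi)+o(1),
\end{equation}
uniformly in $x$ and $\pi$, as $j\to\infty$ and then $h\to0$. This remains true if $m^\beta$ is translated by at most $R\ell$.

\subsection{The case of a single pair}

\begin{lemma}\label{positive}
Suppose that there is a $1$-fold reversal. Let $\beta=\lambda-\alpha\be_k$ and $m_*=m^\beta+\alpha\delta_0$. There are $c,r>0$ and a reachable $V'$, with $\nabla_x^2V'$ bounded and Lipschitz in $(x,\theta)$, such that
\[
\partial_1V'(x,\theta,\bar m)-\partial_1V'(x,\theta,m)\ge cD
\]
whenever $m,\bar m,\pi$ are probabilities with $m=\bar m-D\partial_1\pi$, $D>0$, and
\[
\max\big(D,\ |x|,\ |\theta-\theta_*|,\ \Ws_1(\bar m,m_*),\ \Ws_1(\pi,\delta_0)\big)\le r .
\]
\end{lemma}
\begin{proof}
Since $\gamma(1)<\gamma(0)$, there is an interval $I=[z_0,z_1]$ with $\int_I(\Phi')^2\gamma'(\Phi)<0$. Put the following drift phase, of duration $h$, in front of $V_j$. During the first half the drift is zero, and a component of $B^0$ which does not drive $\theta$ draws a variable $Z$ uniform on $I$. During the second half the drift is $2\ell Ze_1/h$.

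Let $V'$ be the value. As the drift does not depend on $x$, $V'$ is an average of translates of $\Ph_hV_j+\int_0^h\Ph_sf\,ds$. The regularity of $\nabla_x^2V'$ follows from the heat kernel bounds.

In this proof, $o(1)$ is uniform in the other variables and refers to the limits $r\to0$, then $j\to\infty$, then $h\to0$. For $z\in\R$, let $(\vartheta_z,\mu_z)$ be the state at the end of the phase when $Z=z$ and the initial state is $(\theta,\bar m)$. Thus $\mu_z$ is $\Ph_h\bar m$ translated by $\ell ze_1$. Define $(\vartheta'_z,\mu'_z)$ in the same way from $(\theta,m)$.

Put $\eps=D/(\alpha\ell)$. By Taylor's formula, $\mu'_z-\mu_{z+\eps}$ is the translate by $\ell ze_1$ of
\[
\eps\ell\,\partial_1\Ph_h(\bar m-\alpha\pi)+O(\eps^2)=\eps\ell\,\partial_1\Ph_hm^\beta+O(\eps r/\ell),
\]
with errors in total variation. The points $x_l$ stay away from the boundaries of the slabs, so \eqref{Vlim} gives $|\mu'_z-\mu_{z+\eps}|_j=\eps\,o(1)$. The two underlying flows are within $C\eps\ell$ in $\Ws_1$, so $\|\vartheta'_z-\vartheta_{z+\eps}\|_{L^2}=\eps\,o(1)$. The running cost contributes $O(hD)$ to the difference of the gradients. Therefore
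\begin{multline*}
\ell|I|\big(\partial_1V'(x,\theta,m)-\partial_1V'(x,\theta,\bar m)\big)\\
=\int_I\E\big[\Psi(x+\ell ze_1,\vartheta_{z+\eps},\mu_{z+\eps})-\Psi(x+\ell ze_1,\vartheta_z,\mu_z)\big]dz+\eps\,o(1).
\end{multline*}
Let $a_0(z)$ and $a_1(z)$ be the expectations of $\Psi$ and $\ell\partial_1\Psi$ at $(x+\ell ze_1,\vartheta_z,\mu_z)$. Both are $C$-Lipschitz in $z$. The integrand equals $a_0(z+\eps)-a_0(z)-\eps a_1(z)+O(\eps^2)$, so the right side is
\[
\eps\Big(a_0(z_1)-a_0(z_0)-\int_Ia_1+o(1)\Big).
\]
By \eqref{Psi}, $a_0=\Phi'\gamma(\Phi)+o(1)$ and $a_1=\Phi''\gamma(\Phi)+o(1)$. The bracket is thus $\int_I(\Phi')^2\gamma'(\Phi)+o(1)$. It remains to choose $h$, then $j$, then $r$.
\end{proof}

The noise may leave the region where Lemma \ref{positive} applies, and it could smooth out the singularity. We prevent this by centring the Hamiltonian with an autonomous copy of $\theta$. The proof ends with a use of Jensen's inequality in the manner of Kaplan \cite{K}.

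\begin{lemma}\label{one}
There is no $1$-fold reversal.
\end{lemma}
\begin{proof}
Suppose that there is one. Take $V',m_*,c,r$ from Lemma \ref{positive}, and let $L$ be the Lipschitz constant of $\nabla_xV'$.

\smallskip\noindent\textit{Step 1: the last phase.}
Let $\tau>0$ be small and $\bar m_s=\Ph_sm_*$. Let $\bar\theta$ solve \eqref{noise} with $\bar m$ in place of $m$. This is an autonomous noise. Define
\[
\bar p(s,\cdot,\theta)=\E\Big[\Ph_{\tau-s}\nabla V'(\cdot,\bar\theta_\tau,\bar m_\tau)+\int_s^\tau\Ph_{t-s}\nabla f(\cdot,\bar\theta_t,\bar m_t)dt\,\Big|\,\bar\theta_s=\theta\Big].
\]
Both $\bar p$ and $\nabla_x\bar p$ are bounded and Lipschitz in $(x,\theta)$. Let $\chi(\bar\theta)$ and $\psi(x)$ be smooth cutoffs with values in $[0,1]$, centred at $\theta_*$ and $0$. We take them equal to $1$ on the balls of radius $r/4$ and supported in the balls of radius $r/2$. Put in front of $V'$ the phase of duration $\tau$ given by
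\[
H'=\kappa\,\chi(\bar\theta)\psi(x)\,\varphi\big(\bar p^1(s,x,\bar\theta)-p^1\big),\qquad
\kappa=\frac{16}{\alpha c\tau},\quad\varphi(0)=0,\quad\varphi'(z)=\min\Big(z^+,\frac r{2\kappa\tau}\Big).
\]
It is admissible. By \eqref{absurd} there is a Lipschitz solution, which we write $W(s,x,\theta,\bar\theta,m)$ in forward time. Below, $C$ does not depend on $\tau$, whereas $C_*$ may depend on $\tau$ and on $W$.

Along a characteristic, set $q_s=\bar p(s,\cdot,\bar\theta_s)-w_s$ and $\Delta_s=|\theta_s-\bar\theta_s|+\Ws_1(m_s,\bar m_s)$. The drift of the players is $a_se_1$, with $a_s=\kappa\chi\psi\varphi'(q^1_s)\ge0$. By Lemma \ref{value},
\begin{multline}\label{q}
q_s=\E_s\Big[\Ph_{\tau-s}\big(\nabla V'(\cdot,\bar\theta_\tau,\bar m_\tau)-\nabla V'(\cdot,\theta_\tau,m_\tau)\big)\\
+\int_s^\tau\Big(\Ph_{t-s}\big(\nabla f(\cdot,\bar\theta_t,\bar m_t)-\nabla f(\cdot,\theta_t,m_t)\big)+\nabla\Ph_{t-s}H'_t\Big)dt\Big].
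\end{multline}

\noindent\textit{Step 2: the centring is exact.}
Let $E(s)=\sup_{x,\theta}|W(s,x,\theta,\theta,\bar m_s)-\bar p(s,x,\theta)|$, so that $\|q_t\|_\infty\le E(t)+C_*\Delta_t$. Start a characteristic at time $s$ with $\Delta_s=0$. Then $\Ws_1(m_t,\bar m_t)\le\kappa\int_s^t\|q\|_\infty$, and Gr\"onwall's lemma gives $\|\Delta_t\|_{L^2}\le C_*\int_s^tE$. Now \eqref{q} yields $E(s)\le C_*\int_s^\tau(t-s)^{-1/2}E(t)dt$, so $E=0$. Along every characteristic, therefore,
\begin{equation}\label{qlip}
\|q_t\|_\infty\le C_*\Delta_t .
\end{equation}

\noindent\textit{Step 3: a small perturbation.}
Start from $\theta_0=\bar\theta_0=\theta_*$ and $m_0=m^\beta+\alpha\delta_{(D_0/\alpha)e_1}$, with $D_0>0$ small. Let $\nu_0$ be $\alpha$ times the length measure on the segment $[0,(D_0/\alpha)e_1]$. By Duhamel's formula,
\[
m_s=\bar m_s-\partial_1\nu_s,\qquad\nu_s=\Ph_s\nu_0+\int_0^s\Ph_{s-t}(a_tm_t)dt\ge0 .
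\]
The mass $D_s=D_0+\int_0^s\langle a_t,m_t\rangle dt$ of $\nu_s$ is nondecreasing, and $\Ws_1(m_s,\bar m_s)\le D_s\le r$. For small $\tau$ we also have $\Ws_1(\bar m_\tau,m_*)\le r$ and $\Ws_1(\nu_\tau/D_\tau,\delta_0)\le r$. So Lemma \ref{positive} applies to $(\bar\theta_\tau,\bar m_\tau,m_\tau)$ outside the event $\mathcal E=\{|\bar\theta_\tau-\theta_*|>r\}$.

Let $Z_s=\E_sD_\tau\ge D_s$ and $\eps=\min(1,c/(16L))$. Let $S$ be the first time at which $|\bar\theta_s-\theta_*|\ge r/4$ or $|\theta_s-\bar\theta_s|\ge\eps D_s$. We need four estimates.
\begin{enumerate}
\item[(a)] $\mathbb P(S>\tau)\ge\frac12$ for small $\tau$. Indeed, since $D$ is nondecreasing, the process $|\theta-\bar\theta|^2/D^2$ has drift at most $C$ before $S$. The same is true of $|\bar\theta-\theta_*|^2$, and both start from $0$.
\item[(b)] $\E_s\sup_{t\ge s}|\theta_t-\bar\theta_t|\le2|\theta_s-\bar\theta_s|+C\sqrt\tau Z_s$ for small $\tau$. This follows from the Burkholder--Davis--Gundy inequality in $L^1$.
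\item[(c)] $\E_s[D_\tau\mathbf 1_{\mathcal E}]\le C\tau Z_s$ for $s<S$. Indeed, the left side equals $D_s\E_s\mathbf 1_{\mathcal E}+\E_s\int_s^\tau(\E_t\mathbf 1_{\mathcal E})dD_t$. Moreover $D$ increases only when $|\bar\theta_t-\theta_*|\le r/2$, and then $\E_t\mathbf 1_{\mathcal E}\le C\tau$.
\item[(d)] For $s<S$ and $t\ge s$, we have $D_s+\|q_s\|_\infty\le C_*D_0$ and $\E_s\|q_t\|^2_\infty\le C_*D_s^2$. Both follow from Gr\"onwall's lemma, since \eqref{qlip} gives $D'\le C_*(D+|\theta-\bar\theta|)$.
\end{enumerate}
Let $s<S$ and $|x|\le r/2$. The measure $\Ph_{\tau-s}\delta_x$ gives mass at most $C\tau$ to $\{|y|>r\}$. In the first term of \eqref{q}, replace $\theta_\tau$ by $\bar\theta_\tau$ using (b). Then use Lemma \ref{positive} where it applies, and the lower bound $-LD_\tau$ with (c) elsewhere. Bound the term in $f$ by (b), and the last term by (d) and $0\le H'_t\le\kappa\|q_t\|_\infty^2$. We obtain
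\[
q^1_s(x)\ge\big(c-2L\eps-C\sqrt\tau-C_*D_0\big)Z_s\ge\tfrac c2Z_s,
\]
if we choose first $\tau$ and then $D_0$ small enough.

\smallskip\noindent\textit{Step 4: a Riccati inequality.}
With such choices, (d) also ensures that before $S$ the cap in $\varphi'$ is inactive and $\langle\psi,m_s\rangle\ge\alpha/2$. Hence $D'_s\ge\kappa\alpha cZ_s/4=4Z_s/\tau$ for $s<S$. The ratio $\mathcal R_s=Z_s/D_s$ is at most $r/D_0$. Since $D_s^{-1}=D_\tau^{-1}+\int_s^\tau D_t^{-2}dD_t$,
\[
\mathcal R_s=1+\E_s\int_s^\tau\frac{Z_tD'_t}{D_t^2}dt\ge1+\frac4\tau\,\E_s\int_s^\tau\mathbf 1_{t<S}\mathcal R_t^2\,dt .
\]
By (a) and Jensen's inequality, the bounded function $y(s)=\E[\mathbf 1_{s<S}\mathcal R_s]$ satisfies
\[
y(s)\ge z(s):=\frac12+\frac4\tau\int_s^\tau y(t)^2dt .
\]
Thus $(1/z)'\ge4/\tau$, and $2=1/z(\tau)\ge4$. This is a contradiction.
\end{proof}

\subsection{Removing a pair and conclusion}

\begin{lemma}\label{remove}
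If $N\ge2$ and there is an $N$-fold reversal, then there is an $(N-1)$-fold reversal.
\end{lemma}
\begin{proof}
For smooth $\phi(x)$, put in front of $V$ the phase $H'=-\phi(x)/h$ of duration $h$. Its value tends to $V+\phi$ as $h\to0$. Adding $\phi$ does not change $g_i(\lambda')-g_i(\lambda)$. We may therefore assume that $g_N(\lambda')<0<g_N(\lambda)$.

Use the notation of Subsection \ref{gate} with the two backgrounds $\beta=\lambda-\alpha\be_k$ and $\beta'=\lambda'-\alpha\be_{k+1}$. By Lemma \ref{one}, $\gamma$ is nondecreasing for every background. So $\gamma\ge g(\lambda)>0$ for $\beta$, and $\gamma\le g(\lambda')<0$ for $\beta'$.

Let $V'$ be the value of a phase of zero drift and duration $h$ in front of $V_j$. Then $\ell\partial_1V'(x,\theta_*,m)=\Psi(x,\theta_*,\Ph_hm)+O(\ell)$ and, in the same limit as in \eqref{Psi},
\begin{equation}\label{sites}
V'(x_l,\theta_*,m^\beta+\alpha\pi)=v_l\big(\beta+\alpha(1-\rho_\pi)\be_k+\alpha\rho_\pi\be_{k+1}\big)+o(1).
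\end{equation}
Fix $R$ large, then $h$ small, then $j$ large. Let $\mathcal K$ be the compact set of states $(x,\theta_*,m^\beta+\alpha\pi)$ with $x$ in the strip and $\pi$ carried by the strip. By \eqref{Psi} and continuity, there are $c,r>0$ such that $\partial_1V'\ge c$ at all states within $2r$ of $\mathcal K$. For $\beta'$, we have $\partial_1V'\le-c$ in the same way.

Let $\psi(x^1)\ge0$ be smooth, supported in the strip, and equal to $R\ell/2$ for $|x^1|\le R\ell/2$. Put $\Lambda=e^{\|\psi'\|_\infty}$ and $c'=c/(2\Lambda)$. In front of $V'$, put the phase of duration $\tau$ given by
\[
H'=\tau^{-1}\psi(x^1)\varphi(p^1),\qquad\varphi(0)=0,\quad\varphi'(z)=\max(-1,\min(1,z/c')),
\]
and let $V''$ be its value. Start this phase from $(\theta_*,m^\beta+\alpha\delta_0)$ and let $\tau\to0$.

The drift vanishes outside the strip. So, whatever the controls, $m_\tau$ is surely within $o(1)$ of a measure $m^\beta+\alpha\pi$ with $\pi$ carried by the strip. Since $|\varphi(z)|\le|z|$, the first component of \eqref{dpp} can be solved as a linear equation. For a tagged player started at $(s,x)$, this gives
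\[
w^1_s(x)=\E_s\big[\Xi\,\partial_1V'(X_\tau,\theta_\tau,m_\tau)\big]+O(\tau),\qquad\Lambda^{-1}\le\Xi\le\Lambda .
\]
In particular $w^1$ is bounded independently of $\tau$. If $x$ is in the strip and $|\theta_s-\theta_*|\le r$, the final state is within $2r$ of $\mathcal K$ with conditional probability $1-o(1)$. Hence $w^1_s(x)\ge c'$ for small $\tau$.

With probability tending to $1$, the drift is thus $-\tau^{-1}\psi e_1$ during the whole phase. In the limit, it carries the atom at $0$ to $-\frac{R\ell}2e_1$. A Brownian path from $x_l$ meets the strip with probability $o(1)$, and $|H'_s|\le C/\tau$. So \eqref{mild} gives
\[
V''(x_l,\theta_*,m^\beta+\alpha\delta_0)\to V'\big(x_l,\theta_*,m^\beta+\alpha\delta_{-R\ell e_1/2}\big).
\]
By \eqref{sites} with $\rho_\pi=\Phi(-R/2)$, this limit is as close to $v_l(\lambda)$ as we wish. For the background $\beta'$ the atom moves to the right, and the limit is as close to $v_l(\lambda')$ as we wish.

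Finally $\beta'-\beta=\alpha\sum_{i<N}(\be_{l_i+1}-\be_{l_i})$. So $V''$ has an $(N-1)$-fold reversal on the configuration $(x_1,\dots,x_k,0,x_{k+1},\dots,x_K)$.
\end{proof}

\begin{thm}\label{sharp}
Let $d\ge1$ and assume Hypothesis \ref{data}. Then
\[
\inf\{T_c(H):H\text{ admissible}\}=T_* .
\]
In particular, \eqref{ME} has a Lipschitz solution on $[0,+\infty)$ for every admissible Hamiltonian if and only if $(f,U_0,b,\Sigma)$ is dynamically monotone. This solution is then unique.
\end{thm}
\begin{proof}
Theorem \ref{exist} gives one inequality. Let $T'>T_*$, and choose $T<T'$ such that $M_T$ takes a negative value. Under \eqref{absurd}, Lemmas \ref{some} and \ref{remove} produce a $1$-fold reversal, which contradicts Lemma \ref{one}. So $T_c(H)<T'$ for some admissible $H$. Uniqueness is part of Proposition \ref{local}.
\end{proof}

\section{Wellposedness in the $L^2$ regime}\label{S5}

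We return to the general system of Section \ref{S2}, on $\R^d$, with $q=2$ and $\sigma_x\ge0$. Hypothesis \ref{lip} is in force.

\subsection{Existence of global solutions}
We ask that $\mathcal M_T$ control either the forward or the backward coefficients. Pointwise conditions of this type are classical for forward-backward equations \cite{PW,BHTY}.

\begin{hyp}\label{dom}
For every $\bar T$ there is $C$ such that one of the following holds for all $t\le T\le\bar T$, all test pairs and all common initial values of the noise:
\begin{align}
\E\int_0^t\big(|\delta F|^2+|\delta b|^2+|\delta\Sigma|^2\big)ds&\le C\Big(\mathcal M_T+\E\int_0^t\big(|\delta X_s|^2+|\delta\theta_s|^2\big)ds\Big),\label{fw}\\
\E\Big[|\delta W_0|^2+\int_t^T|\delta G|^2ds\Big]&\le C\Big(\mathcal M_T+\E\int_t^T|\delta Y_s|^2ds\Big).\label{bw}
\end{align}
\end{hyp}

\begin{thm}\label{L2}
Under Hypotheses \ref{lip} and \ref{dom}, there is a unique Lipschitz solution on $[0,+\infty)$.
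\end{thm}
\begin{proof}
\textit{Step 1: estimate in $L^2$.}
Take two characteristics with horizon $T<\min(T_c,\bar T)$, and set
\[
\se=\|\delta X_0\|_{L^2}+|\delta\theta_0|,\qquad \sx=\sup_s\big(\|\delta X_s\|_{L^2}+\|\delta\theta_s\|_{L^2}\big),\qquad \sy=\sup_s\|\delta Y_s\|_{L^2}.
\]
Gr\"onwall's lemma in \eqref{char} and \eqref{dpp} gives $\sx\le C(\se+\sy)$ and $\sy\le C\sx$. Since $\delta X$ has finite variation,
\[
\E[\delta Y_0\cdot\delta X_0]=\E\Big[\delta W_0\cdot\delta X_T+\int_0^T(\delta F\cdot\delta Y_s+\delta G\cdot\delta X_s)ds\Big].
\]
Let $\hat\theta$ be the noise generated by $(\tilde X,\tilde Y)$ from $\theta_0$ instead of $\tilde\theta_0$. Then $\|\hat\theta_s-\tilde\theta_s\|_{L^2}\le C\se$. Replacing $\tilde\theta$ by $\hat\theta$ turns the right side into $\mathcal M_T$, so $\mathcal M_T\le C\se(\sx+\sy)$.

For the same reason, \eqref{fw} or \eqref{bw} holds for the true differences, with a larger constant and an extra term $C\se^2$. By Gr\"onwall's lemma, $\sx^2$ in the first case and $\sy^2$ in the second is at most $C(\se^2+\mathcal M_T)$. In both cases $\sx+\sy\le C\se$.

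\smallskip\noindent\textit{Step 2: pointwise estimate.}
We argue as in \cite[Section 4]{BM}. Suppose that $m$ has atoms of equal mass at $x$ and $\tilde x$. Take $\tilde\theta_0=\theta_0$, and obtain $\tilde X_0$ from $X_0$ by exchanging these two values. Step 1 gives $|W(T,x,\theta,m)-W(T,\tilde x,\theta,m)|\le C|x-\tilde x|$. By density, this holds for every $m$.

Let $K(t)$ be the Lipschitz constant of $W$ in $(\theta,m)$ on $[0,t]$. Couple the initial laws optimally and start two tagged players from the same point. Then $\|\delta Y^x_s\|_{L^2}\le C\|\delta X^x_s\|_{L^2}+CK(T-s)\se$. Using this in \eqref{char} and \eqref{rep}, we get $K(T)\le C(1+\int_0^TK)$. So $K$ is bounded, and Proposition \ref{local} concludes.
\end{proof}

\subsection{Applications and comparison with previous results}
We say that $F$ is \emph{cocoercive} if $|F(p)-F(\tilde p)|^2\le L\,(F(p)-F(\tilde p))\cdot(p-\tilde p)$, uniformly in the other arguments. This always holds for a game, where $F=D_pH$ is the Lipschitz gradient of a convex function \cite{BH}.

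\begin{lemma}\label{hilbert}
Let $\mathbf A=(\mathbf G,\mathbf F)$ be a Lipschitz monotone map on a product of two Hilbert spaces, with $\mathbf F(x,\cdot)$ cocoercive uniformly in $x$. Then
\[
|\delta\mathbf F|^2\le C\big(\langle\delta\mathbf G,\delta x\rangle+\langle\delta\mathbf F,\delta y\rangle+|\delta x|^2\big).
\]
\end{lemma}
\begin{proof}
The map $(s,t)\mapsto\mathbf A(\tilde x+s\delta x,\tilde y+t\delta y)$ is Lipschitz from $\R^2$ to a Hilbert space, so it is differentiable almost everywhere. At such points the quadratic form
\[
Q(\xi,\zeta)=\langle\xi\partial_s\mathbf A+\zeta\partial_t\mathbf A,(\xi\delta x,\zeta\delta y)\rangle
\]
is nonnegative. Hence $|\partial_t\mathbf F|^2\le LQ(0,1)\le2LQ(1,1)+2LQ(1,0)$. Since $Q(1,0)+|\partial_s\mathbf F|^2\le C|\delta x|^2$, we get $|(\partial_s+\partial_t)\mathbf F|^2\le C(Q(1,1)+|\delta x|^2)$. Integrate along almost every translate of the segment from $(0,0)$ to $(1,1)$, and conclude by continuity.
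\end{proof}

The joint monotonicity of \cite[Hypothesis 4.26]{BM} asks for a symmetric matrix $A$ and for $\alpha>0$ such that, for all $\theta,\tilde\theta$ and all $X,Y,\tilde X,\tilde Y\in L^2(\Omega^1)$,
\begin{equation}\label{joint2}
\begin{aligned}
\tfrac12\delta\theta\cdot A\delta\theta+\E[\delta W_0\cdot\delta X]&\ge\alpha\|\delta W_0\|^2_{L^2},\\
\E[\delta F\cdot\delta Y+\delta G\cdot\delta X]+\delta b\cdot A\delta\theta&\ge\alpha\min_{Z\in[Y,\tilde Y]}\|G(X,\theta,\law(X),Z)-G(\tilde X,\tilde\theta,\law(\tilde X),Z)\|_{L^2}^2 .
\end{aligned}
\end{equation}
In \cite{BM}, $Y$ and $\tilde Y$ are bounded continuous functions of $X$ and $\tilde X$. Any finitely supported joint law takes this form after a small displacement of its atoms. So their drift $b$ and their inequalities extend by continuity to the present form.

\begin{corol}
There is a unique Lipschitz solution on $[0,+\infty)$ in each of the following cases.
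\begin{enumerate}
\item[(i)] $F$ is cocoercive, $b$ and $\Sigma$ depend only on $(\theta,m)$, and the data are dynamically $L^2$-monotone.
\item[(ii)] $F$ is cocoercive, $\Sigma$ is constant, $b$ is a Lipschitz function of $\theta$ and of the joint law of $(X,F)$, and \eqref{joint2} holds with $\alpha=0$.
\item[(iii)] $\Sigma$ is constant and \eqref{joint2} holds with $\alpha>0$. This is \cite[Theorem 4.30]{BM}.
\end{enumerate}
\end{corol}
\begin{proof}
(i) Let $I_t=\E\int_0^t(\delta F\cdot\delta Y+\delta G\cdot\delta X)ds$. Test pairs which coincide on $[t,T]$ show that the Lipschitz map $(X,Y)\mapsto(G,F)$ is monotone on square integrable progressive processes on $[0,t]$. By Lemma \ref{hilbert},
\[
\E\int_0^t|\delta F|^2ds\le C\Big(I_t+\E\int_0^t|\delta X|^2ds\Big).
\]
Now replace $Y$ by $\tilde Y$ on $[0,t]$. This changes neither the noises nor the terms after time $t$, and the new value of $\mathcal M_T$ is nonnegative. Hence $I_t\le\mathcal M_T+C\E\int_0^t(|\delta X|^2+|\delta\theta|^2)ds$. Since $b$ and $\Sigma$ are Lipschitz in $(\theta,m)$, \eqref{fw} follows.

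(ii) By \eqref{storage}, $\mathcal M_T$ is the expectation of the first left side of \eqref{joint2} at time $T$, plus the time integral of the second. Apply Lemma \ref{hilbert} at each $(s,\omega^0)$ with $x=(X,\theta)$, $y=Y$ and $\mathbf G=(G,Ab)$. This bounds $\delta F$ as in \eqref{fw}. The assumption on $b$ then bounds $\delta b$.

(iii) The $L^2(\Omega^1)$ norm of $\delta G$ exceeds the square root of the minimum in \eqref{joint2} by at most $C\|\delta Y\|_{L^2}$. So the same decomposition of $\mathcal M_T$ gives \eqref{bw}.
\end{proof}

\begin{example}\label{rot}
The assumption on $b$ in (ii) cannot be dropped, even for a game. Let $x,\theta\in\R^2\simeq\mathbb C$ and take
\[
H=\theta\cdot p,\qquad W_0=-\frac i{2\pi}\int y\,m(dy),\qquad b=i\theta-\int W\,dm .
\]
Then $F=\theta$ and $G=0$, and \eqref{joint2} holds with $A=I$ and $\alpha=0$. Suppose that $T_c>2\pi$. Compare two characteristics of horizon $T=2\pi$ with $\delta\theta_0=0$ and $\delta X_0=x\ne0$. The mean $\E\delta Y_s$ is the constant $y=-\frac i{2\pi}\E\delta X_T$, and $\E\delta\theta_s=-iy(1-e^{-is})$. Thus $\E\delta X_T=x+2\pi iy=x+\E\delta X_T$, which is impossible.
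\end{example}

\section{Additive common noise}\label{S6}
Suppose that all players are also shifted by $\zeta_s=\sqrt{2\beta}B^c_s$, where the Brownian motion $B^c$ may be correlated with the one driving $\theta$. The change of variables $(x,m)\mapsto(x+\zeta,(\mathrm{id}+\zeta)_\#m)$ of \cite[Lemma 5.3]{BM} turns $\zeta$ into an autonomous coordinate of the noise. Translation by $\zeta$ is a bijection of the set of flows, and of the set of test pairs. So it changes neither $T_*$ nor Hypothesis \ref{dom}, and Theorems \ref{exist} and \ref{L2} remain true with additive common noise.

\begin{thebibliography}{99}
\bibitem{ARY} S. Ahuja, W. Ren, T.-W. Yang, \emph{Forward-backward stochastic differential equations with monotone functionals and mean field games with common noise}, arXiv:1611.04680.
\bibitem{BH} J.-B. Baillon, G. Haddad, \emph{Quelques propri\'et\'es des op\'erateurs angle-born\'es et $n$-cycliquement monotones}, Israel J. Math. 26 (1977).
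\bibitem{BMM} M. Bansil, A. R. M\'esz\'aros, C. Mou, \emph{Global well-posedness of displacement monotone degenerate mean field games master equations}, arXiv:2308.16167.
\bibitem{BF} M. Bardi, M. Fischer, \emph{On non-uniqueness and uniqueness of solutions in finite-horizon mean field games}, ESAIM: COCV 25 (2019), 44.
\bibitem{BHTY} A. Bensoussan, Z. Huang, S. Tang, S. C. P. Yam, \emph{A class of degenerate mean field games, associated FBSDEs and master equations}, arXiv:2410.12404.
\bibitem{BLL} C. Bertucci, J.-M. Lasry, P.-L. Lions, \emph{On Lipschitz solutions of mean field games master equations}, arXiv:2302.05218.
\bibitem{BM0} C. Bertucci, C. Meynard, \emph{Noise through an additional variable for mean field games master equation on finite state space}, arXiv:2402.05635.
\bibitem{BM} C. Bertucci, C. Meynard, \emph{A study of common noise in mean field games}, arXiv:2412.12741.
\bibitem{CDLL} P. Cardaliaguet, F. Delarue, J.-M. Lasry, P.-L. Lions, \emph{The master equation and the convergence problem in mean field games}, Princeton University Press, 2019.
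\bibitem{CD} R. Carmona, F. Delarue, \emph{Probabilistic theory of mean field games with applications I--II}, Springer, 2018.
\bibitem{CDL} R. Carmona, F. Delarue, D. Lacker, \emph{Mean field games with common noise}, Ann. Probab. 44 (2016).
\bibitem{DM} F. Delarue, C. Mou, \emph{Major-minor mean field games: common noise helps}, arXiv:2501.02627.
\bibitem{FT} R. Foguen Tchuendom, \emph{Uniqueness for linear-quadratic mean field games with common noise}, Dyn. Games Appl. 8 (2018).
\bibitem{GN} D. Gale, H. Nikaido, \emph{The Jacobian matrix and global univalence of mappings}, Math. Ann. 159 (1965).
\bibitem{GMMZ} W. Gangbo, A. R. M\'esz\'aros, C. Mou, J. Zhang, \emph{Mean field games master equations with non-separable Hamiltonians and displacement monotonicity}, arXiv:2101.12362.
\bibitem{GM} P. J. Graber, A. R. M\'esz\'aros, \emph{On monotonicity conditions for mean field games}, J. Funct. Anal. 285 (2023), 110095.
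\bibitem{K} S. Kaplan, \emph{On the growth of solutions of quasi-linear parabolic equations}, Comm. Pure Appl. Math. 16 (1963).
\bibitem{LL} J.-M. Lasry, P.-L. Lions, \emph{Mean field games}, Jpn. J. Math. 2 (2007).
\bibitem{M1} C. Meynard, \emph{Monotone solutions to mean field games master equation in the $L^2$-monotone setting}, arXiv:2505.10045.
\bibitem{M2} C. Meynard, \emph{Lipschitz solutions to mean field games with a major player and applications}, arXiv:2603.15204.
\bibitem{MZ} C. Mou, J. Zhang, \emph{Mean field game master equations with anti-monotonicity conditions}, J. Eur. Math. Soc. 27 (2025), 4469--4499.
\bibitem{PW} S. Peng, Z. Wu, \emph{Fully coupled forward-backward stochastic differential equations and applications to optimal control}, SIAM J. Control Optim. 37 (1999).
\bibitem{W} J. C. Willems, \emph{Dissipative dynamical systems, Part I: General theory}, Arch. Rational Mech. Anal. 45 (1972).
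\bibitem{Z} G. Zames, \emph{On the input-output stability of time-varying nonlinear feedback systems, Part I}, IEEE Trans. Automat. Control 11 (1966).
\end{thebibliography}

\end{document}
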